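\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Vol}[1]{\mathrm{Vol}[#1]}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\mmean}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\newcommand{\ee}{\varepsilon}

\title{The Density Fingerprint is Complete\\ in Every Dimension Greater than One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

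\begin{abstract}
The density fingerprint of a periodic point set records the fraction of space covered by exactly $k$ of the balls of radius $t$ centered at the points, for all $k$ and $t$.
Edelsbrunner, Heiss, Kurlin, Smith, and Wintraecken proved that it determines generic periodic sets up to isometry, and they asked whether it determines all of them.
We prove that it does in every dimension $d\geq 2$. This is the exact range, since there are counterexamples on the line.
The proof combines Fourier analysis with the arithmetic of square roots, and it uses only the behavior of the fingerprint at large radii.
We deduce that finitely many density functions distinguish a given periodic set from all others of bounded motif size.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is about a question of reconstruction: \emph{can a crystal be recovered from the statistics of the number of its atoms in a randomly placed ball?}
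The crystal is modeled by a \emph{periodic set}, $A=M+\Lambda\subseteq\R^d$, in which $\Lambda$ is a lattice of full rank and the \emph{motif}, $M$, is a non-empty finite subset of a unit cell of $\Lambda$.
Choose a point uniformly at random in the unit cell. Let $\psi_k^A(t)$ be the probability that exactly $k$ points of $A$ lie within distance $t$ of it, and let $\varphi_k^A(t)$ be the probability that at least $k$ do.
Edelsbrunner, Heiss, Kurlin, Smith, and Wintraecken \cite{EHKSW21} call $\psi_k^A$ the \emph{$k$-th density function} and $\Psi(A)=(\psi_0^A,\psi_1^A,\ldots)$ the \emph{density fingerprint} of $A$.
Their main theorem says that the fingerprint is invariant under isometries, Lipschitz continuous under small perturbations, and complete for generic periodic sets.
They leave open whether it is complete for all periodic sets in $\R^3$.
Three obstacles stand in the way:
\begin{itemize}
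\item The fingerprint describes each radius separately. It does not say how the counts in two concentric balls are related.
\item The generic reconstruction identifies edges, triangles, and tetrahedra by their circumradii. In a symmetric crystal, many of these radii coincide. Moreover, there are non-isometric periodic sets with the same pair and triple correlations \cite{GrMo95}.
\item Completeness fails for $d=1$. An example of Saghafian \cite[Section 5]{EHKSW21} consists of the two sets $15\Z+\{0,4,9\}\pm\{0,1,3\}$.
\end{itemize}
The main contribution of this paper is the removal of the genericity assumption in all other dimensions.

\begin{maintheorem}
Let $d\geq2$. For any two periodic sets $A,Q\subseteq\R^d$, the following are equivalent:
\begin{enumerate}
\item $A$ and $Q$ are isometric;
\item $\Psi(A)=\Psi(Q)$;
\item $\psi_k^A=\psi_k^Q$ for all but finitely many $k$;
\item $\sup_{k\geq0}|\varphi_k^A(t)-\varphi_k^Q(t)|\to0$ as $t\to\infty$.
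\end{enumerate}
\end{maintheorem}

No relation between the lattices or the motif sizes of the two sets is assumed.
The theorem shows that any finite number of density functions can be discarded, while Example~\ref{eg:defects} shows that no fixed finite number suffices for all periodic sets.
Finitely many do suffice once we fix $A$ and bound the motif size of $Q$; see Theorem~\ref{thm:finite}.

\medskip
The idea of the proof is to overcome the first obstacle.
The Fourier coefficients of the counting function oscillate with the radius, at rates given by the lengths of the dual lattice vectors.
These lengths are square roots, and square roots of essentially different numbers are linearly independent.
At large radii, we can therefore split the frequencies into channels and prescribe a separate radius for each channel.
If the channels are defined by Legendre symbols, then each of them carries a faint copy of the spheres around the points of $A$, plus noise that is much fainter still.
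A third-order difference across three channels isolates these spheres.
Repeating this step gives the joint distribution of the distances from a random point to the points of $A$, and this distribution determines $A$.

\medskip
To our knowledge, the generic theorem of \cite{EHKSW21} was the strongest completeness result for the fingerprint in dimensions $d \geq 2$.
Anosova and Kurlin \cite{AnKu22,AnKu23} describe the density functions on the line explicitly, confirm Saghafian's example, and prove that $\psi_1$ determines periodic sequences with distinct gaps.
Among other invariants of periodic sets, the isoset is complete \cite{AnKu21} and the pointwise distance distribution is generically complete \cite{WiKu22}. Both retain the neighborhoods of individual points, which the fingerprint does not.
Several of our tools are classical.
The Fourier series of the number of lattice points in a randomly translated body goes back to Kendall \cite{Ken48}.
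Heath-Brown \cite{HB92} and Bleher, Cheng, Dyson, and Lebowitz \cite{BCDL93} use the independence of square roots to obtain limit distributions in lattice point problems.
Irrational lattices are handled with the $p$-adic embeddings of Lech \cite{Lec53} and Cassels \cite{Cas76}.
The last step of the proof is a genericity argument in the spirit of the work of Boutin and Kemper \cite{BoKe04} on unlabeled distances.

\medskip
\textbf{Outline.}
Section~\ref{sec:background} collects the analytic and arithmetic background.
Section~\ref{sec:large} describes the fingerprint at large radii.
Section~\ref{sec:channels} constructs the channels and proves the necessary estimates.
Section~\ref{sec:completeness} proves the Main Theorem.
Section~\ref{sec:finite} derives consequences for finitely many density functions and for the inverse of the fingerprint map.
Section~\ref{sec:discussion} lists open questions.

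\section{Background}
\label{sec:background}

We need Fourier series of periodic functions and two facts about finitely generated fields.
From here to the end of Section~\ref{sec:completeness}, we fix two periodic sets, $A$ and $Q$, in $\R^d$ with $d\geq2$.
Definitions and estimates are written for $A$ and apply equally to $Q$. We add superscripts when the two sets are compared.

\subsection{Periodic Sets and Fourier Series}

Let $A=M+\Lambda$, with unit cell $U$ and intensity $\rho=\#M/\Vol{U}$, and let $\Lambda^*$ be the dual lattice.
Scaling $A$ and $Q$ by a common factor does not affect the Main Theorem, so we assume that all non-zero vectors of both dual lattices have length at least $1$.
For a $\Lambda$-periodic function $f$, we write $\mean{f}$ for its mean over $U$ and $\|f\|_2=\mean{|f|^2}^{1/2}$. We also regard $f$ as a random variable on $U$.
The notation $X\lesssim Y$ means $X = O(Y)$.
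For $\omega\geq2$, counting the vectors $\xi\in\Lambda^*\setminus\{0\}$ gives
\begin{equation}
\label{eq:sums}
\sum_{|\xi|\leq\omega}|\xi|^{-(d-1)}\lesssim\omega,\qquad
\sum_{|\xi|\leq\omega}|\xi|^{-d}\lesssim\log\omega,\qquad
\sum_{|\xi|>\omega}|\xi|^{-(d+1)}\lesssim\frac1\omega .
\end{equation}

Set $e(s)=\exp(2\pi i s)$ and $c(\xi)=\Vol{U}^{-1}\sum_{a\in M}e(-\xi\cdot a)$, and note that $|c(\xi)|\leq\rho$.
If $h$ is bounded and has compact support, then the Fourier coefficient of $\sum_{a\in A}h(x-a)$ at $\xi\in\Lambda^*$ is $c(\xi)\hat h(\xi)$.
Let $B_t$ be the closed ball of radius $t$ centered at the origin, $\sigma_t$ the surface measure on its boundary, and $\alpha=(d+1)\pi/4$.
The asymptotics of Bessel functions \cite[Chapter IV]{StWe71} give, for $t>0$ and $\xi\neq0$,
\begin{align}
\widehat{1_{B_t}}(\xi)&=t^{(d-1)/2}\,|\xi|^{-(d+1)/2}\Bigl[\tfrac1\pi\cos(2\pi t|\xi|-\alpha)+O\bigl(\tfrac1{t|\xi|}\bigr)\Bigr],\label{eq:ball}\\
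\widehat{\sigma_t}(\xi)&=t^{(d-1)/2}\,|\xi|^{-(d-1)/2}\Bigl[-2\sin(2\pi t|\xi|-\alpha)+O\bigl(\tfrac1{t|\xi|}\bigr)\Bigr].\label{eq:sphere}
\end{align}
The \emph{counting function} is $N_t(x)=\#(A\cap(x+B_t))$. Thus $\psi_k(t)=\mathrm{Prob}[N_t=k]$ and $\varphi_k(t)=\mathrm{Prob}[N_t\geq k]$.

\subsection{Square Classes and Primes}

Choose a basis for each of the two dual lattices, and let $K\subseteq\R$ be the field generated by the entries of the two Gram matrices.
It contains $|\xi|^2$ for every vector $\xi$ in either dual lattice.
Two positive elements of $K$ belong to the same \emph{square class} if their ratio is a square in $K$.
Let $\Gamma$ be the set of square classes, and for $\gamma\in\Gamma$ let $V_\gamma=K\sqrt u\subseteq\R$, in which $u$ is any element of $\gamma$.
Both lemmas in this subsection are known. We include proofs because we need them in a specific form.

\begin{lemma}[Independent Square Roots]
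\label{lem:roots}
The sum $V=\sum_{\gamma\in\Gamma}V_\gamma$ is direct.
\end{lemma}
\begin{proof}
Adjoining finitely many square roots to $K$ gives a Galois extension.
Its Galois group acts on each of the corresponding lines $K\sqrt u$ by a character.
If $\sqrt u$ and $\sqrt{u'}$ have the same character, then $\sqrt{u/u'}\in K$, so $u$ and $u'$ are in the same class.
Eigenvectors that belong to different characters are linearly independent.
\end{proof}

The second lemma is the embedding theorem of Lech and Cassels \cite{Lec53,Cas76}, with a lower bound on the supply of primes.

\begin{lemma}[Many Embeddings]
\label{lem:embeddings}
There is a set $\mathcal P$ of odd primes with $\sum_{p\in\mathcal P}1/p=\infty$ such that for each $p\in\mathcal P$, there is a field embedding $\iota_p\colon K\to\Q_p$ that maps both Gram matrices into $\mathrm{GL}_d(\Z_p)$.
\end{lemma}
\begin{proof}
Write $K=\Q(y)(z)$, in which $y=(y_1,\ldots,y_\ell)$ is a transcendence basis and $z$ has the monic minimal polynomial $\Phi(y,Z)$ over $\Q(y)$.
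Choose a non-zero $b\in\Z[y]$ such that the coefficients of $\Phi$ and the inverse of its discriminant lie in $\Z[y,1/b]$, and such that the entries and the inverse determinants of the Gram matrices lie in $\Z[y,1/b][z]$.
Fix $\nu\in\Z^\ell$ with $b(\nu)\neq0$, and let $\mathcal P$ be the set of odd primes that do not divide $b(\nu)$ and for which $\Phi(\nu,Z)$ has a root modulo $p$.
This set contains all but finitely many of the primes that split completely in the splitting field of $\Phi(\nu,Z)$.
These have positive Dirichlet density by Chebotarev's theorem \cite[Chapter VII, \S13]{Neu99}, so the sum of their reciprocals diverges.

Let $p\in\mathcal P$. Residue classes in $\Z_p$ are uncountable, so there is $\eta\in\Z_p^\ell$, congruent to $\nu$ modulo $p$, whose coordinates are algebraically independent over $\Q$.
Then $b(\eta)$ and the discriminant of $\Phi(\eta,Z)$ are units.
By Hensel's lemma, the root modulo $p$ lifts to a root $\zeta\in\Z_p$ of $\Phi(\eta,Z)$.
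The embedding defined by $y\mapsto\eta$ and $z\mapsto\zeta$ maps $\Z[y,1/b][z]$ into $\Z_p$, as required.
\end{proof}

For $p\in\mathcal P$ and non-zero $u\in K$, write $\iota_p(u)=p^ju_0$ with $u_0$ a unit of $\Z_p$, and let $\chi_p(u)=\leg{u_0}{p}$ be the Legendre symbol of $u_0$.
This function is multiplicative with values $\pm1$, so it is constant on square classes.
Identify $\Lambda^*$ with $\Z^d$ using the chosen basis. Then $\iota_p(|\xi|^2)$ reduces modulo $p$ to a non-degenerate quadratic form, $q_p(\xi)$, over $\F_p$, and
\begin{equation}
\label{eq:legendre}
\chi_p(|\xi|^2)=\leg{q_p(\xi)}{p}\qquad\text{whenever } q_p(\xi)\neq0 .
\end{equation}

\section{The Fingerprint at Large Radii}
\label{sec:large}

By \eqref{eq:ball}, the normalized counting function depends on a large radius $t$ essentially through the numbers $t|\xi|$ modulo $1$.
We now replace multiplication by $t$ with a more general map.
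For $C\subseteq\Gamma$, we write $\xi\in C$ if $\xi$ is a non-zero dual lattice vector and the square class of $|\xi|^2$ belongs to $C$.

\begin{definition}[Phases and Waves]
A \emph{phase} is a $\Q$-linear map $\theta\colon V\to\R$. Its \emph{wave} on $C\subseteq\Gamma$ is the function
\begin{equation}
F_C(\theta)(x)=\frac1\pi\sum_{\xi\in C}c(\xi)\,|\xi|^{-(d+1)/2}\cos\bigl(2\pi\theta(|\xi|)-\alpha\bigr)\,e(\xi\cdot x).
\end{equation}
We abbreviate $F=F_\Gamma$, and for $t\in\R$ we write $F_C(t)$ for the wave of the phase $\lambda\mapsto t\lambda$.
\end{definition}

The series converges in $L^2(U)$ by \eqref{eq:sums}, and its sum is real.
By Lemma~\ref{lem:roots}, a phase can be prescribed independently on each $V_\gamma$.
Hence, given a partition of $\Gamma$ into sets $C_j$ and a phase $\theta_j$ for each, there is a single phase $\theta$ such that
\begin{equation}
\label{eq:glue}
F(\theta)=\sum\nolimits_j F_{C_j}(\theta_j)
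\end{equation}
holds for $A$ and for $Q$.
The next lemma is the only place where we use information about the fingerprints.

\begin{lemma}[Equally Distributed Waves]
\label{lem:waves}
If $A$ and $Q$ satisfy Condition 4 of the Main Theorem, then $F^A(\theta)$ and $F^Q(\theta)$ have the same distribution, for every phase $\theta$.
\end{lemma}
\begin{proof}
Any finitely many elements of $V$ are integer combinations of numbers $\lambda_1,\ldots,\lambda_\ell\in V$ that are linearly independent over $\Q$.
By Kronecker's theorem, there are arbitrarily large $t$ for which $(t\lambda_1,\ldots,t\lambda_\ell)$ is arbitrarily close to $(\theta(\lambda_1),\ldots,\theta(\lambda_\ell))$ modulo $\Z^\ell$.
Since $V$ is countable, there is a sequence $t_j\to\infty$ such that $t_j\lambda\to\theta(\lambda)$ modulo $1$ for every $\lambda\in V$.
By \eqref{eq:ball}, Parseval's identity, and dominated convergence,
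\begin{equation}
\label{eq:limit}
t_j^{-(d-1)/2}\bigl(N_{t_j}-\rho\,\Vol{B_{t_j}}\bigr)\to F(\theta)\qquad\text{in }L^2(U),
\end{equation}
for $A$ and for $Q$.
Condition 4 says that the uniform distance between the distribution functions of $N_{t_j}^A$ and $N_{t_j}^Q$ tends to zero.
This distance does not change if we apply the same increasing affine map to both variables.
By \eqref{eq:limit}, $N_{t_j}/\Vol{B_{t_j}}$ converges to $\rho$ in probability, so $\rho^A=\rho^Q$.
The normalization in \eqref{eq:limit} is therefore the same for the two sets, and the limits have the same distribution.
\end{proof}

\section{Channels}
\label{sec:channels}

We partition the square classes into many channels and study how the wave on one channel changes with the radius.
Call an integer $n\geq8$ \emph{admissible} if the interval $[2^{8n},2^{9n}]$ contains at least $n$ primes of $\mathcal P$.
These intervals cover all large numbers, so if only finitely many $n$ were admissible, then $\sum_{p\in\mathcal P}1/p$ would converge by comparison with $\sum n2^{-8n}$.
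Thus infinitely many $n$ are admissible.
For each, we choose distinct primes $p_1,\ldots,p_n\in\mathcal P$ in the interval and set
\begin{equation}
\delta=2^{-n},\qquad P=p_1p_2\cdots p_n,\qquad \ee=P^{-(2d+2)} .
\end{equation}
We will use that
\begin{equation}
\label{eq:parameters}
p_i\geq\delta^{-8},\qquad \ee P^{2d+1}\leq\delta^8,\qquad \log(1/\ee)\lesssim n^2 .
\end{equation}

\begin{definition}[Channels]
The \emph{channel} of $s\in\{-1,1\}^n$ is the set of square classes $\gamma$ with $\chi_{p_i}(\gamma)=s_i$ for $1\leq i\leq n$.
\end{definition}

The $2^n$ channels partition $\Gamma$, and they are the same for $A$ and $Q$.
Implied constants never depend on $n$ or on the channel.

\subsection{Gauss Sums}

The first estimate says that a channel resembles a random set of frequencies with density $\delta$.
This is where we need $d\geq2$.

\begin{lemma}[Flat Channels]
\label{lem:flat}
For every channel $C$, there are a function $\beta\colon\Lambda^*\to[0,1]$ and a set $E\subseteq\Lambda^*$ such that
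\begin{enumerate}
\item $E$ is a union of at most $2n\delta^8P^d$ cosets of $P\Lambda^*$, and $\beta(\xi)=1_C(\xi)$ for all $\xi\notin E$;
\item $\beta(\xi)=\delta+\sum_{y\in P^{-1}\Lambda/\Lambda}\kappa(y)\,e(\xi\cdot y)$, with $\max_y|\kappa(y)|\leq\delta^4$ and $\sum_y|\kappa(y)|^2\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s$ be the sign vector of $C$, define
\[
\beta(\xi)=\prod_{i=1}^n\tfrac12\Bigl[1+s_i\leg{q_{p_i}(\xi)}{p_i}\Bigr],
\]
and let $E$ be the set of $\xi$ for which $q_{p_i}(\xi)=0$ for at least one $i$.
A non-zero quadratic polynomial has at most $2p^{d-1}$ zeros in $\F_p^d$, so the first claim follows from \eqref{eq:legendre} and \eqref{eq:parameters}.

The function $\beta-\delta$ is periodic modulo $P\Lambda^*$ and bounded by $1$. It therefore has an expansion as stated, and $\sum|\kappa(y)|^2\leq1$ by Parseval's identity.
To bound the individual coefficients, let $p$ be one of the primes, and recall that
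$\leg up=g^{-1}\sum_{v=1}^{p-1}\leg vp e(vu/p)$ for all $u\in\F_p$, in which $g$ is the quadratic Gauss sum and $|g|=\sqrt p$.
Diagonalizing $q_p$ and completing squares gives
\[
\Bigl|p^{-d}\sum_{\xi\in\F_p^d}e\Bigl(\frac{v\,q_p(\xi)-\xi\cdot z}{p}\Bigr)\Bigr|=p^{-d/2}
\]
for all $v\neq0$ and $z\in\F_p^d$.
Hence, every Fourier coefficient of $\xi\mapsto\leg{q_p(\xi)}p$ has absolute value at most $p^{(1-d)/2}\leq p^{-1/2}\leq\delta^4$.
By the Chinese remainder theorem, the same bound holds for a product of such functions over a non-empty subset of the $n$ primes.
Finally, $\beta-\delta$ is $2^{-n}$ times a signed sum of $2^n-1$ such products.
\end{proof}

\subsection{Thin Shells}

Fix a compact interval $I\subseteq(0,\infty)$ of positive length, on which implied constants may depend.
For a function $f$ of $x\in U$ and $t\in I$, we write $\mmean{f}=\int_I\mean{f(\cdot,t)}\,dt$.
Define
\begin{equation}
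h_t(x)=\begin{cases}|x|^{-(d-1)/2}&\text{if }t<|x|\leq t+\ee,\\0&\text{otherwise,}\end{cases}
\qquad\qquad S(x,t)=\sum_{a\in A}h_t(x-a).
\end{equation}
Thus $S$ is supported on thin shells around the points of $A$.
For each $x$, only a bounded number of points of $A$ contribute, each for an interval of radii of length at most $\ee$. Hence,
\begin{equation}
\label{eq:S}
0\leq S(x,t)\lesssim1\qquad\text{and}\qquad\int_IS(x,t)\,dt\lesssim\ee,
\end{equation}
uniformly in $x$.
We compare $S$ with the \emph{increment} of the wave, $D_C(\cdot,t)=F_C(t+\ee)-F_C(t)$.
Since the increments will appear only inside exponentials, it suffices to bound the error in terms of $|z|_*=\min\{|z|,1\}$, which is subadditive.

\begin{lemma}[Shells in a Channel]
\label{lem:shells}
Every channel $C$ satisfies $\mmean{\,|D_C-\delta S|_*^3\,}\lesssim\delta^4\ee$.
\end{lemma}
\begin{proof}
Fix $t\in I$, and let $\hat D(\xi)$ and $\hat S(\xi)$ be the Fourier coefficients of $D_\Gamma(\cdot,t)$ and $S(\cdot,t)$. For $\xi\neq0$,
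\begin{align*}
\hat D(\xi)&=c(\xi)\,|\xi|^{-(d-1)/2}\int_t^{t+\ee}-2\sin(2\pi u|\xi|-\alpha)\,du,\\
\hat S(\xi)&=c(\xi)\int_t^{t+\ee}u^{-(d-1)/2}\,\widehat{\sigma_u}(\xi)\,du .
\end{align*}
It follows that $|\hat D(\xi)|\lesssim|\xi|^{-(d+1)/2}\min\{1,\ee|\xi|\}$ and, by \eqref{eq:sphere}, that $|\hat D(\xi)-\hat S(\xi)|\lesssim\ee|\xi|^{-(d+1)/2}$.
Furthermore, $\hat D(0)=0$ and $|\hat S(0)|\lesssim\ee$.
The coefficients of $D_C$ are $1_C\hat D=\beta\hat S+\beta(\hat D-\hat S)+(1_C-\beta)\hat D$.
By Lemma~\ref{lem:flat}, we therefore have
\begin{equation}
\label{eq:decomposition}
D_C-\delta S=Z+\sum_{a\in M}W_a,\qquad\text{with}\quad W_a(x,t)=\sum_{y\in P^{-1}\Lambda}\kappa(y)\,h_t(x+y-a),
\end{equation}
in which $\kappa$ is extended $\Lambda$-periodically and $Z$ has the coefficients $\beta(\hat D-\hat S)+(1_C-\beta)\hat D$.
By Minkowski's inequality, it suffices to prove the claimed bound for $Z$ and for each $W_a$.

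\smallskip
We begin with $Z$. Parseval's identity gives
\[
\|Z(\cdot,t)\|_2^2\lesssim\ee^2+\sum_{\xi\in E\setminus\{0\}}|\xi|^{-(d+1)}\min\{1,\ee^2|\xi|^2\}.
\]
The vectors with $|\xi|\leq P$ contribute $O(\ee^2P)$, by \eqref{eq:sums}.
For $\omega\geq P$, each coset of $P\Lambda^*$ has $O((\omega/P)^d)$ vectors of length at most $2\omega$.
So the vectors in $E$ with $\omega<|\xi|\leq2\omega$ contribute $O(n\delta^8\min\{1/\omega,\ee^2\omega\})$, and the sum over $\omega=P,2P,4P,\ldots$ is $O(n\delta^8\ee)$.
Since $|Z|_*^3\leq|Z|^2$, we get $\mmean{|Z|_*^3}\lesssim\ee^2P+n\delta^8\ee\lesssim\delta^4\ee$.

\smallskip
Next, let $X\subseteq U\times I$ be the set on which two or more terms of $W_a$ are non-zero.
Outside $X$, we have $|W_a|^3=\sum_y|\kappa(y)|^3h_t(x+y-a)^3$. The mean of this sum over $x\in U$ is
\[
\frac1{\Vol U}\sum_{y\in P^{-1}\Lambda/\Lambda}|\kappa(y)|^3\int_{\R^d}h_t^3\;\lesssim\;\delta^4\ee .
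\]
It remains to bound the measure of $X$.
Only $O(P^d)$ of the centers $a-y$ are close enough to $U$ to matter, and any two of them, $z\neq z'$, satisfy $|z-z'|\gtrsim1/P$.
If $h_t(x-z)$ and $h_t(x-z')$ are both non-zero, then $|x-z|^2-|x-z'|^2=O(\ee)$.
This confines $x$ to a slab of width $O(\ee P)$. Given $x$, the radius $t$ is confined to an interval of length $\ee$.
Summing over the pairs of centers, we see that $X$ has measure $O(P^{2d+1}\ee^2)=O(\delta^8\ee)$.
Since $|W_a|_*\leq1$, this implies $\mmean{|W_a|_*^3}\lesssim\delta^4\ee$.
\end{proof}

\subsection{Light Channels}

To use Lemma~\ref{lem:shells}, we will reset the phase on three channels to multiplication by $t$.
We need this to have little effect on the wave, even inside the thin shells.
Define the \emph{weight} of $C\subseteq\Gamma$ as
\begin{equation}
w(C)=\sum_{\xi\in C}|\xi|^{-(d+1)}\min\{|\xi|,1/\ee\},
\end{equation}
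in which the sum is taken over both dual lattices.
By \eqref{eq:sums} and \eqref{eq:parameters}, $w(\Gamma)\lesssim n^2$.
Let $C_1,C_2,C_3$ be three channels of smallest weight. As there are $1/\delta$ channels, each of the three has weight $O(n^2\delta)$.

\begin{lemma}[Small Reset]
\label{lem:reset}
Let $C=C_1\cup C_2\cup C_3$, let $\theta$ be a phase, and set $G(\cdot,t)=F_C(t)-F_C(\theta)$. Then $\mmean{\,|G|\,S\,}\lesssim n^3\delta^{1/2}\ee$.
\end{lemma}
\begin{proof}
Put $w=w(C)\lesssim n^2\delta$, and decompose $F_C(t)=u_\infty+\sum_ju_j$.
Here $u_\infty$ collects the terms with $|\xi|>1/\ee$, and $u_j$ collects the remaining terms with $2^j\leq|\xi|<2^{j+1}$.
There are $O(n^2)$ indices $j$. For every $t$, Parseval's identity gives
\[
\|F_C(\theta)\|_2^2\lesssim w,\qquad\|u_j\|_2^2\lesssim2^{-j}w,\qquad\|\partial_tu_j\|_2^2\lesssim2^jw,\qquad\|u_\infty\|_2^2\lesssim\ee w .
\]
Each $u_j$ is a finite sum and thus smooth in $t$, so for every $x$ we have
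\[
\max_{t\in I}u_j^2\leq\frac1{|I|}\int_Iu_j^2\,dt+2\int_I|u_j\,\partial_tu_j|\,dt .
\]
By the Cauchy--Schwarz inequality, the mean of the right-hand side is $O(w)$.
With \eqref{eq:S}, this implies $\mmean{|u_j|S}\lesssim\ee\,\mean{\max_t|u_j|}\lesssim\ee w^{1/2}$.
Similarly, $\mmean{|F_C(\theta)|S}\lesssim\ee w^{1/2}$, because $F_C(\theta)$ does not depend on $t$.
Finally, $\mmean{|u_\infty|S}\leq\mmean{u_\infty^2}^{1/2}\mmean{S^2}^{1/2}\lesssim\ee w^{1/2}$.
Adding these bounds gives $O(n^2\ee w^{1/2})=O(n^3\delta^{1/2}\ee)$.
\end{proof}

\section{Completeness}
\label{sec:completeness}

For a continuous function $f\colon[0,\infty)\to\R$ with compact support in $(0,\infty)$, we define the \emph{radial sum}
\begin{equation}
g_f(x)=\sum_{a\in A}f(|x-a|),
\end{equation}
which is continuous and periodic.
We first show that the distributions of the waves determine the joint moments of all radial sums, and then that these moments determine the periodic set.

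\subsection{From One Radius to Many}

Fix a real number $\tau\neq0$.
Let $H^A$ and $H^Q$ be bounded measurable functions, periodic with respect to the lattices of $A$ and $Q$, respectively.
We call the pair $(H^A,H^Q)$ \emph{$\tau$-balanced} if
\begin{equation}
\label{eq:balanced}
\mean{H^Ae^{i\tau F^A(\theta)}}=\mean{H^Qe^{i\tau F^Q(\theta)}}\qquad\text{for every phase }\theta .
\end{equation}

\begin{lemma}[Multiplication by Radial Sums]
\label{lem:multiplication}
If $(H^A,H^Q)$ is $\tau$-balanced, then so is $(H^Ag_f^A,H^Qg_f^Q)$, for every $f$ as above.
\end{lemma}
\begin{proof}
Fix a phase $\theta$ and an interval $I$ that contains the support of $f$, and put $\tilde f(t)=t^{3(d-1)/2}f(t)$.
Implied constants may now also depend on $\tau$ and $f$.
For admissible $n$, let $C_1,C_2,C_3$ and $G$ be as in Lemma~\ref{lem:reset}, and write $D_j=D_{C_j}$ and $\Delta_j=e^{i\tau D_j}-1$.

\medskip\noindent
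\textsc{Step 1:} We derive an exact identity.
For $t\in I$ and $b\in\{0,1\}^3$, consider the phase that is multiplication by $t+b_j\ee$ on the classes in $C_j$, for $j=1,2,3$, and that agrees with $\theta$ on all other classes.
By \eqref{eq:glue}, its wave is
\[
F(\theta)+G+b_1D_1+b_2D_2+b_3D_3 .
\]
Apply \eqref{eq:balanced} to these eight phases and add the equations with the signs $(-1)^{3-b_1-b_2-b_3}$.
This shows that $\mean{He^{i\tau F(\theta)}e^{i\tau G}\Delta_1\Delta_2\Delta_3}$ is the same for $A$ and $Q$, for every $t\in I$.
Integrating over $t$, we get
\begin{equation}
\label{eq:identity}
\mean{H^Ae^{i\tau F^A(\theta)}\,T_n^A}=\mean{H^Qe^{i\tau F^Q(\theta)}\,T_n^Q},
\end{equation}
in which
\[
T_n(x)=\frac1{(i\tau\delta)^3\,\ee}\int_I\tilde f(t)\,e^{i\tau G}\Delta_1\Delta_2\Delta_3\,dt .
\]
The function $He^{i\tau F(\theta)}$ is bounded and independent of $n$.
It thus suffices to prove that $T_n\to g_f$ in $L^1(U)$ as $n\to\infty$ through admissible values.

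\medskip\noindent
\textsc{Step 2:} We replace the waves by shells.
Let $\Delta_0=e^{i\tau\delta S}-1$.
Then $|\Delta_0|\lesssim\delta S$ and $|\Delta_j-\Delta_0|\lesssim|D_j-\delta S|_*$, so \eqref{eq:S} and Lemma~\ref{lem:shells} give
\[
\mmean{|\Delta_0|^3}^{1/3}\lesssim\delta\,\ee^{1/3},\qquad\mmean{|\Delta_j-\Delta_0|^3}^{1/3}\lesssim\delta^{4/3}\ee^{1/3}.
\]
Expanding the product of the three factors $\Delta_0+(\Delta_j-\Delta_0)$ and using H\"older's inequality, we obtain $\mmean{|\Delta_1\Delta_2\Delta_3-\Delta_0^3|}\lesssim\delta^{10/3}\ee$.
Since $S$ is bounded, we also have the pointwise estimates
\[
|\Delta_0^3-(i\tau\delta S)^3|\lesssim\delta^4S,\qquad|e^{i\tau G}-1|\,(\delta S)^3\lesssim\delta^3|G|S .
\]
Combining the three estimates with \eqref{eq:S} and Lemma~\ref{lem:reset} gives
\[
\mmean{\,|e^{i\tau G}\Delta_1\Delta_2\Delta_3-(i\tau\delta S)^3|\,}\lesssim\delta^3\ee\,\bigl(\delta^{1/3}+\delta+n^3\delta^{1/2}\bigr).
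\]
The last factor tends to zero because $\delta=2^{-n}$. Hence, $T_n-\tilde T_n\to0$ in $L^1(U)$, in which
\[
\tilde T_n(x)=\frac1\ee\int_I\tilde f(t)\,S(x,t)^3\,dt .
\]

\noindent
\textsc{Step 3:} We pass to the limit.
By \eqref{eq:S}, the functions $\tilde T_n$ are uniformly bounded.
Almost every $x$ has pairwise different, positive distances to the points of $A$.
For such $x$ and small enough $\ee$, at most one term of $S(x,t)$ is non-zero for each $t\in I$.
Extending $\tilde f$ by zero to negative arguments, we get
\[
\tilde T_n(x)=\sum_{a\in A}|x-a|^{-3(d-1)/2}\,\frac1\ee\int_{|x-a|-\ee}^{|x-a|}\tilde f(t)\,dt\;\longrightarrow\;g_f(x).
\]
By dominated convergence, $\tilde T_n\to g_f$ in $L^1(U)$. The claim now follows from \eqref{eq:identity}.
\end{proof}

\subsection{From Distances to Points}

The distances from a special point do not in general determine a periodic set, but those from a generic point do.
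Here the genericity concerns the point, which we are free to choose, and not the set.

\begin{lemma}[Reconstruction]
\label{lem:reconstruction}
If $\mean{g_{f_1}^A\cdots g_{f_\ell}^A}=\mean{g_{f_1}^Q\cdots g_{f_\ell}^Q}$ for all finite lists $f_1,\ldots,f_\ell$, then $A$ and $Q$ are isometric.
\end{lemma}
\begin{proof}
Let $L\subseteq\R$ be the countable field generated by the coordinates of the points in $A\cup Q$.
Choose $x\in\R^d$ whose coordinates are algebraically independent over $L$. In particular, $x\notin A$.
For any $f_1,\ldots,f_\ell$, the two functions
\[
\sum\nolimits_j\bigl(g_{f_j}^A(\cdot)-g_{f_j}^A(x)\bigr)^2\qquad\text{and}\qquad\sum\nolimits_j\bigl(g_{f_j}^Q(\cdot)-g_{f_j}^A(x)\bigr)^2
\]
are bounded and have the same moments, so they have the same distribution.
Being continuous and periodic, they have the same minimum, which is $0$.
The closed sets $\{y\mid g_f^Q(y)=g_f^A(x)\}$ thus have the finite intersection property on the compact torus of $Q$.
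It follows that there is a point $y$ with $g_f^Q(y)=g_f^A(x)$ for all $f$.
In other words, there is a bijection $a\mapsto a'$ from $A$ to $Q\setminus\{y\}$ such that
\begin{equation}
\label{eq:distances}
|x-a|^2=|y-a'|^2\qquad\text{for all }a\in A .
\end{equation}

Pick affinely independent points $a_0,\ldots,a_d\in A$, and subtract the equation for $a_0$ from those for $a_1,\ldots,a_d$.
The quadratic terms cancel, and solving for $x$ gives $x=T(y)$ for an affine map $T$ with coefficients in $L$.
Hence $L(x)\subseteq L(y)$, so the $d$ coordinates of $y$ are also algebraically independent over $L$. In particular, $y\notin Q$.
For each $a\in A$, the polynomial $|T(Y)-a|^2-|Y-a'|^2$ has coefficients in $L$ and vanishes at $Y=y$, by \eqref{eq:distances}. It therefore vanishes identically.
Its quadratic part shows that $T$ is an isometry, and its value at $Y=a'$ shows that $T(a')=a$. Thus $T(Q)=A$.
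\end{proof}

\begin{proof}[Proof of the Main Theorem]
Isometries preserve volumes and distances, so Condition 1 implies Condition 2, which trivially implies Condition 3.
Suppose $\psi_k^A=\psi_k^Q$ for all $k\geq k_0$.
Then $\varphi_k^A=\varphi_k^Q$ for $k\geq k_0$, while $\varphi_k^A(t)=\varphi_k^Q(t)=1$ for $k<k_0$ once $t$ is large. This gives Condition 4.

Finally, assume Condition 4.
By Lemma~\ref{lem:waves}, the pair of constant functions $(1,1)$ is $\tau$-balanced for every $\tau\neq0$.
Applying Lemma~\ref{lem:multiplication} repeatedly, we get
\[
\mean{g_{f_1}^A\cdots g_{f_\ell}^A\,e^{i\tau F^A(\theta)}}=\mean{g_{f_1}^Q\cdots g_{f_\ell}^Q\,e^{i\tau F^Q(\theta)}}
\]
for all $f_1,\ldots,f_\ell$, all phases $\theta$, and all $\tau\neq0$.
Letting $\tau\to0$ yields the hypothesis of Lemma~\ref{lem:reconstruction}, so $A$ and $Q$ are isometric.
\end{proof}

\section{Finiteness and Stability}
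\label{sec:finite}

In practice, only finitely many density functions are computed, and only approximately.
We first show that no fixed number of them, and no fixed range of radii, is enough for all periodic sets.

\begin{example}
\label{eg:defects}
For a large integer $j$, let $e_1$ be the first unit vector and define
\[
A=\Z^d\setminus\bigl(\{0,3je_1\}+10j\Z^d\bigr),\qquad Q=\Z^d\setminus\bigl(\{0,4je_1\}+10j\Z^d\bigr).
\]
An isometry from $A$ to $Q$ would preserve $\Z^d$, which is generated by the differences of either set, and so it would map deleted points to deleted points.
The minimum distance between deleted points is $3j$ for $A$ and $4j$ for $Q$, so the sets are not isometric.
For $t\leq j$, the balls of radius $t$ around the deleted points are disjoint, and each deletion changes the distribution of $N_t$ in the same way.
Hence $\psi_k^A(t)=\psi_k^Q(t)$ for all $k$ and all $t\leq j$.
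Given $\ell$, we can choose $j$ so large that every ball of radius $j$ contains more than $\ell$ points of each set. Then $\psi_k^A=\psi_k^Q$ for all $k\leq\ell$.
\end{example}

With a bound on the size of the motif, completeness can be combined with compactness.
Recall that the \emph{packing radius} of a set is half the minimum distance between two of its points, and that the \emph{covering radius} is the smallest $R$ for which the closed balls of radius $R$ around its points cover $\R^d$.

\begin{lemma}[Convergent Subsequence]
\label{lem:compact}
Let $Q_1,Q_2,\ldots$ be periodic sets with at most $m$ motif points, packing radius at least $r>0$, and covering radius at most $R$.
Along a subsequence, we can write $Q_j=L_j(M_j+\Z^d)$ such that the matrices $L_j$ converge to an invertible matrix $L$ and the motifs $M_j$ converge point by point to a set $M$.
The limit, $Q=L(M+\Z^d)$, satisfies $\psi_k^{Q_j}(t)\to\psi_k^Q(t)$ for all $k$ and $t$.
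\end{lemma}
\begin{proof}
The lattices have no non-zero vectors shorter than $2r$, and their unit cells have volume at most $m\Vol{B_R}$.
By Mahler's selection theorem \cite[Chapter V]{Cas59}, a subsequence has bases that converge to a basis.
Passing to a further subsequence, the motifs $M_j\subseteq[0,1)^d$ have the same size and converge.
The limit points are distinct modulo $\Z^d$ because of the bound on the packing radius.
For $u\in[0,1)^d$, we have $N_t^{Q_j}(L_ju)=N_t^Q(Lu)$ for all large $j$, unless $Lu$ is at distance exactly $t$ from a point of $Q$.
The exceptions have measure zero, which implies the last claim.
\end{proof}

\begin{theorem}[Finitely Many Density Functions]
\label{thm:finite}
Let $A\subseteq\R^d$ be a periodic set, with $d\geq2$, and let $m\geq1$.
There is an integer $\ell=\ell(A,m)$ such that every periodic set $Q$ with at most $m$ motif points and $\psi_k^Q=\psi_k^A$ for $0\leq k\leq\ell$ is isometric to $A$.
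\end{theorem}
\begin{proof}
Otherwise, for every $j$ there is a set $Q_j$ with at most $m$ motif points that is not isometric to $A$ but has the same density functions up to index $j$.
For large $j$, choose radii $t_j\to\infty$ such that $N^A_{t_j}\leq j$ everywhere.
Then $N_t^A$ and $N_t^{Q_j}$ have the same distribution for all $t\leq t_j$.

We claim that $A$ and $Q_j$ have the same distances below $2t_j$.
For $s>0$, let $\nu(s)$ be the number of pairs $(a,b)\in M\times A$ with $|a-b|=s$, divided by $\Vol U$.
Let $v(s,t)$ be the volume of the intersection of two balls of radius $t$ whose centers are at distance $s$, which is positive if and only if $s<2t$.
Then $\mean{N_t(N_t-1)}=\sum_s\nu(s)v(s,t)$.
If $s<2t_j$ were the smallest value at which $\nu^A$ and $\nu^{Q_j}$ differ, then these sums would differ for $t$ slightly larger than $s/2$. This proves the claim.

In particular, $Q_j$ has the packing radius of $A$ for large $j$.
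It also has the covering radius of $A$, which is the first zero of $\psi_0$.
Lemma~\ref{lem:compact} gives a subsequence with a limit $Q$ that satisfies $\Psi(Q)=\Psi(A)$, so $Q$ is isometric to $A$ by the Main Theorem.
Let $X_j\subseteq Q_j$ consist of the points of $L_jM_j$ and the $d$ translates of the first of them by the columns of $L_j$. Define $X\subseteq Q$ analogously.
Each distance within $X_j$ converges to the corresponding distance within $X$, and for large $j$ it belongs to the locally finite set of distances of $A$.
It is therefore eventually equal to its limit.
So for large $j$, an isometry maps $X_j$ to $X$, point by point.
It maps the motif to the motif and the basis to the basis, and hence $Q_j$ to $Q$. This is a contradiction.
\end{proof}

We also get a qualitative converse to the continuity theorem of \cite{EHKSW21}.
Write $d_B$ for the bottleneck distance, that is, the infimum over all bijections between two sets of the supremum distance between matched points.
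Let $D(A,Q)$ be the infimum, over all invertible affine maps $T$, of the maximum of $d_B(A,T(Q))$ and the absolute values of the logarithms of the singular values of $T$.
This is a one-sided version of the dissimilarity proposed in \cite[Section 8]{EHKSW21}.

\begin{corollary}[Continuity of the Inverse]
\label{cor:inverse}
Let $d\geq2$, let $Q_1,Q_2,\ldots$ be as in Lemma~\ref{lem:compact}, and let $A$ be a periodic set with $\psi_k^{Q_j}(t)\to\psi_k^A(t)$ for all $k$ and $t$. Then $D(A,Q_j)\to0$.
\end{corollary}
\begin{proof}
Every subsequence has a further subsequence with a limit $Q$ as in Lemma~\ref{lem:compact}, and $Q$ is isometric to $A$ by the Main Theorem.
Along it, $LL_j^{-1}$ tends to the identity and maps $Q_j$ to $L(M_j+\Z^d)$, whose bottleneck distance from $Q$ tends to zero.
Hence, $D(A,Q_j)=D(Q,Q_j)\to0$ along this subsequence, and therefore along the whole sequence.
\end{proof}

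\section{Discussion}
\label{sec:discussion}

Together with Saghafian's example, the Main Theorem shows that the density fingerprint is a complete isometry invariant of periodic sets in $\R^d$ if and only if $d\geq2$.
The proof also explains why the line is exceptional.
The squared lengths of the non-zero vectors in a one-dimensional lattice all belong to one square class, so the frequencies cannot be split.

\medskip
Our arguments are not effective. They give neither a bound on the number $\ell(A,m)$ in Theorem~\ref{thm:finite} nor a modulus of continuity in Corollary~\ref{cor:inverse}.
Can $\ell$ be bounded in terms of the dimension, the motif size, and the ratio of the covering radius to the packing radius?
Such a bound, combined with the algorithm in \cite{EHKSW21}, would make the fingerprint a finite test for isometry.
A second question concerns sets that are not periodic.
The channels rely on the squared frequencies being the values of a quadratic form on a finitely generated group, and model sets share this feature, but their frequencies are dense.
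Does the fingerprint determine a model set up to isometry and local indistinguishability?

\begin{thebibliography}{99}

\bibitem{AnKu21}
O.~Anosova and V.~Kurlin.
An isometry classification of periodic point sets.
In \emph{Discrete Geometry and Mathematical Morphology}, 229--241, Springer, 2021.

\bibitem{AnKu22}
O.~Anosova and V.~Kurlin.
Density functions of periodic sequences.
In \emph{Discrete Geometry and Mathematical Morphology}, Springer, 2022. arXiv:2205.02226.

\bibitem{AnKu23}
O.~Anosova and V.~Kurlin.
Density functions of periodic sequences of continuous events.
arXiv:2301.05137, 2023.

\bibitem{BCDL93}
P.~M. Bleher, Z.~Cheng, F.~J. Dyson, and J.~L. Lebowitz.
Distribution of the error term for the number of lattice points inside a shifted circle.
\emph{Comm. Math. Phys.} 154 (1993), 433--469.

\bibitem{BoKe04}
M.~Boutin and G.~Kemper.
On reconstructing $n$-point configurations from the distribution of distances or areas.
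\emph{Adv. Appl. Math.} 32 (2004), 709--735.

\bibitem{Cas59}
J.~W.~S. Cassels.
\emph{An Introduction to the Geometry of Numbers}. Springer, 1959.

\bibitem{Cas76}
J.~W.~S. Cassels.
An embedding theorem for fields.
\emph{Bull. Austral. Math. Soc.} 14 (1976), 193--198.

\bibitem{EHKSW21}
H.~Edelsbrunner, T.~Heiss, V.~Kurlin, P.~Smith, and M.~Wintraecken.
The density fingerprint of a periodic point set.
In \emph{37th International Symposium on Computational Geometry}, LIPIcs 189, 32:1--32:16, 2021. arXiv:2104.11046.

\bibitem{GrMo95}
F.~A. Gr\"unbaum and C.~C. Moore.
The use of higher-order invariants in the determination of generalized Patterson cyclotomic sets.
\emph{Acta Cryst. A} 51 (1995), 310--323.

\bibitem{HB92}
D.~R. Heath-Brown.
The distribution and moments of the error term in the Dirichlet divisor problem.
\emph{Acta Arith.} 60 (1992), 389--415.

\bibitem{Ken48}
D.~G. Kendall.
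On the number of lattice points inside a random oval.
\emph{Quart. J. Math. Oxford} 19 (1948), 1--26.

\bibitem{Lec53}
C.~Lech.
A note on recurring series.
\emph{Ark. Mat.} 2 (1953), 417--421.

\bibitem{Neu99}
J.~Neukirch.
\emph{Algebraic Number Theory}. Springer, 1999.

\bibitem{StWe71}
E.~M. Stein and G.~Weiss.
\emph{Introduction to Fourier Analysis on Euclidean Spaces}. Princeton University Press, 1971.

\bibitem{WiKu22}
D.~Widdowson and V.~Kurlin.
Resolving the data ambiguity for periodic crystals.
In \emph{Advances in Neural Information Processing Systems} 35, 2022.

\end{thebibliography}

\end{document}
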